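\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}
\title[Real special Schubert calculus in types $B$, $C$, $D$]{The special Schubert calculus is real on orthogonal and symplectic flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Schubert problem on any orthogonal or symplectic Grassmannian can have all of its solutions real, provided that all but two of its conditions are special. The same holds on every variety of isotropic flags if all but one of the conditions are special. The special conditions may have any codimension. This extends Sottile's theorem on the special Schubert calculus to types $B$, $C$ and $D$, where the Pieri rules have multiplicities and osculating flags can give no real solutions at all. The proof also works over $p$-adic fields and Laurent series fields, and gives a density statement over finite fields.
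\end{abstract}

\maketitle

Let $X=G/P$ be a flag variety of a split real group. A \textit{Schubert problem} on $X$ is a list of Schubert varieties whose codimensions add up to $\dim X$. It is \textit{fully real} if some real translates of these varieties meet transversally, and only in real points. Fulton \cite{Ful84} asked how many solutions of an enumerative problem can be real, and returned to the question for flag varieties with Pragacz \cite{FP98}. Sottile \cite[\S1]{Sot97} asked which Schubert problems on flag varieties are fully real.

On ordinary Grassmannians the answer is complete. Sottile \cite{Sot99a} proved full reality for \textit{special} Schubert conditions, which require the unknown subspace to meet a fixed one. Vakil \cite{Vak06} proved it for arbitrary conditions. Mukhin, Tarasov and Varchenko \cite{MTV09} then showed that flags osculating a real rational normal curve always work, and Purbhoo \cite{Pur10} deduced the same for the Grassmannian of maximal isotropic subspaces of an orthogonal space.

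Much less is known for the other isotropic Grassmannians and for varieties of isotropic flags. On the Lagrangian Grassmannian, the theorem of \cite{MTV09} applies to problems which are already zero-dimensional on the ambient Grassmannian; see \cite[\S7]{Sot10}. Outside of that range, Sottile \cite{Sot00} found that osculating flags can give \textit{no} real solutions. The degeneration method of \cite{Sot99a,Sot00} meets a related obstacle. It produces a real solution for each chain of Schubert varieties with odd multiplicity, whereas the Pieri multiplicities in types $B$, $C$ and $D$ are powers of $2$ \cite{HB86,BKT09}.

In this paper we answer the reality question for the special Schubert calculus in these three types. Our main result, Theorem \ref{thm:main}, shows that the following problems are fully real:
\begin{itemize}
\item on any orthogonal or symplectic Grassmannian, every Schubert problem in which all but two of the conditions are special;
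\item on any variety of isotropic flags, every Schubert problem in which all but one of the conditions are special.
\end{itemize}
In the second statement, different conditions may be imposed on different members of the flag. Both statements hold with $\R$ replaced by any complete valued field of characteristic zero. We do not settle the question for arbitrary Schubert conditions; see Section \ref{sec:limits}.

The proof has three steps.
\begin{enumerate}
\item The intersection of a Richardson variety with one special Schubert variety is converted into the intersection of a linear space with a complete intersection of quadrics.
\item We degenerate all of these complete intersections to varieties which meet the linear space in at most one point. A single sequence of root subgroups is used for all of them, and no multiple component appears at any stage. Thus one translate of the special Schubert variety meets \textit{every} Richardson variety of complementary dimension in rational points.
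\item We localize at the torus fixed points of $X$, and use these triple intersections as local models for adding one special condition at a time.
\end{enumerate}
The conversion in step (1) is the triple intersection method, developed for isotropic Grassmannians by Sottile \cite{Sot99b}, by Buch, Kresch and Tamvakis \cite{BKT09}, and by Ravikumar \cite{Rav15}. Step (3) is a form of the Schubert induction of \cite{Sot00} in which multiplicities are allowed. The main new ingredient is step (2). Degeneration by root subgroups is the ``geometric shifting'' of \cite{Vak06,Knu14}, and degenerations of quadrics into linear spaces were used by Coskun \cite{Cos11} to compute restriction coefficients.

Section \ref{sec:prelim} fixes notation and gives the specialization principle that we use. Section \ref{sec:triple} carries out steps (1) and (2). Section \ref{sec:main} contains step (3) and the main theorem, followed by explicit real flags in type $C$ and a consequence over finite fields.

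\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $\kk$ is a field of characteristic zero which is complete with respect to a non-trivial absolute value. Examples are $\R$, $\Q_p$ and $\Q((t))$. Varieties are defined over $\kk$ and are geometrically integral. Points are geometric points unless we call them rational, which means $\kk$-rational.

Let $V=\kk^N$, where $N=2n$ or $2n+1$, with basis $e_1,\dots,e_N$ and coordinates $x_1,\dots,x_N$. For $1\le j\le N$ we put
\[ j'=N+1-j,\qquad |j|=\min(j,j'),\qquad q_j=x_jx_{j'}. \]
We give $V$ the form $\langle x,y\rangle=\sum_j \eps_jx_jy_{j'}$. In the orthogonal cases all $\eps_j$ equal $1$. In the symplectic case $\eps_j=1$ for $j\le n$ and $\eps_j=-1$ for $j>n$. Let $G$ be $Sp(V)$ or $SO(V)$. Its diagonal, upper triangular and lower triangular subgroups are $T$, $B$ and $B^-$. We write $E_a$ for the span of $e_1,\dots,e_a$, and $E^-_b$ for the span of $e_{b+1},\dots,e_N$.

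For a $T$-fixed point $u$ of a flag variety $G/P$, we have the cells $Bu$ and $B^-u$ and their closures $X_u$ and $X^u$. By a Schubert variety we mean one of the $X_u$. The classes $[X_u]$ and $[X^u]$ are dual bases for the intersection pairing. A non-empty intersection $X_v\cap X^u$ is a \textbf{Richardson variety}. It is reduced and irreducible, and its class is $[X_v][X^u]$.

\subsection{The three families}\label{sec:families}
Let $Y\subseteq\PP(V)$ be the variety of isotropic lines. Each Schubert variety of $Y$ has the form $\Omega=Y\cap\PP(L)$, where $L$ is isotropic or coisotropic. Table \ref{tab:cases} numbers our cases and records which $\Omega$ are linear spaces. We assume $n\ge2$, and $n\ge 3$ in case (2).

\begin{table}[h]
\begin{tabular}{|l|l|l|l|}
\hline
Case & $G$ & $Y$ & $\Omega$ is linear \\ \hline
(1) & $Sp_{2n}$ & $\PP^{2n-1}$ & always \\ \hline
(2) & $SO_{2n}$ & quadric of dimension $2n-2$ & if $\dim\Omega\le n-1$ \\ \hline
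(3) & $SO_{2n+1}$ & quadric of dimension $2n-1$ & if $\dim\Omega\le n-1$ \\ \hline
\end{tabular}
\medskip
\caption{The groups and their varieties of isotropic lines}\label{tab:cases}
\end{table}

For a non-empty set $M\subseteq\{1,\dots,n\}$, let $X(M)$ be the variety of flags $(F_m)_{m\in M}$ of isotropic subspaces with $\dim F_m=m$. In case (2) with $n\in M$, we take one of the two components. Each $X(M)$ is a flag variety of $G$. It is an isotropic Grassmannian if $M$ has one element.

\begin{definition}
Let $m\in M$ and let $\Omega=Y\cap\PP(L)$ be a Schubert variety of $Y$. We call
\[ S_m(\Omega)=\{F_\bullet\in X(M)\mid F_m\cap L\ne0\} \]
a \textbf{special Schubert variety of level $m$}.
\end{definition}

On isotropic Grassmannians these are the varieties appearing in the Pieri rules of \cite{BKT09}.

Suppose that $m=\min M$. Let $I=X(M\cup\{1\})$, with its projections $p\colon I\to X(M)$ and $\pi\colon I\to Y$. The map $p$ is a $\PP^{m-1}$-bundle, and $S_m(\Omega)=p(\pi^{-1}\Omega)$. This image is irreducible and $B$-stable, so it is a Schubert variety. Special Schubert varieties of higher level are pulled back from smaller flag varieties.

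\begin{lemma}\label{lem:birational}
Let $S$ be special of level $m=\min M$. Then $S=S_m(\Omega)$ for some $\Omega$ such that $p\colon\pi^{-1}\Omega\to S$ is birational.
\end{lemma}
\begin{proof}
Choose $\Omega=Y\cap\PP(L)$ of least dimension with $S=S_m(\Omega)$. The fibers of $\pi^{-1}\Omega\to S$ are the linear spaces $\PP(F_m\cap L)$. If they all had positive dimension, each would meet the complement of the affine open cell of $\Omega$. Then $S$ would be a union of varieties $S_m(\Omega')$ with $\Omega'\subsetneq\Omega$, and so equal to one of them. Hence the general fiber is a point.
\end{proof}

\subsection{Good translates and specialization}\label{sec:good}
Let $S_1,\dots,S_s$ be Schubert varieties of a flag variety $X$ of $G$. Let $Z\subseteq X$ be a subvariety of complementary dimension, that is, $\dim Z=\sum\codim S_i$. Put $D=[Z][S_1]\cdots[S_s]$.

\begin{definition}
A tuple $(g_1,\dots,g_s)\in G(\kk)^s$ is \textbf{good for $Z$} if there are $D$ distinct rational points at which $Z,g_1S_1,\dots,g_sS_s$ are smooth and meet transversally.
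\end{definition}

By Kleiman's theorem \cite{Kle74}, for a Zariski-general tuple the intersection is transversal, has exactly $D$ points, and avoids any given proper closed subset of $Z$. Such a tuple is good exactly when all points of the intersection are rational. In particular, a general tuple in $G(\kk)^s$ is good if $D\le1$.

By the implicit function theorem, the good tuples form an open subset of $G(\kk)^s$ in the topology given by the absolute value. A non-empty open subset is Zariski dense, because $G$ is smooth and connected. So a tuple which is good for finitely many varieties can always be moved so as to be general as well. We do this without further comment.

The next lemma is the principle behind Vakil's Schubert induction \cite{Vak06}, stated for several varieties at once.

\begin{lemma}\label{lem:specialize}
Let $\Omega$ be a Schubert variety of $Y$, and $\cZ$ a finite list of subvarieties of complementary dimension. Let $\sigma\colon\mathbb{A}^1\to G$ be a morphism. Suppose that for each $Z\in\cZ$ the flat limit $Z_\infty$ of $\sigma(t)^{-1}Z$ at $t=\infty$ is reduced, and that its geometric components are defined over $\kk$. Let $\cZ'$ be the list of all of these components. If some element of $G(\kk)$ is good for every member of $\cZ'$, then some element is good for every member of $\cZ$.
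\end{lemma}
\begin{proof}
Let $g$ be general and good for the members of $\cZ'$. For $Z\in\cZ$, the translate $g\Omega$ avoids the singular locus of $Z_\infty$. It therefore meets $Z_\infty$ transversally in $[Z_\infty][\Omega]=[Z][\Omega]$ distinct rational points. At these points the flat family is smooth over $\PP^1$, and its intersection with $g\Omega$ is \'etale over $\PP^1$. For $t\in\kk$ of large absolute value, the points deform to distinct rational points at which $\sigma(t)^{-1}Z$ and $g\Omega$ are transversal. One $t$ serves for all $Z\in\cZ$, and $\sigma(t)g$ is the required element.
\end{proof}

\subsection{Projected Richardson varieties}
A \textbf{projected Richardson variety} in $Y$ is the image of a Richardson variety under $G/B\to Y$. We need two facts about them, proved by Knutson, Lam and Speyer \cite[\S\S3--4]{KLS14}; see also \cite{BC12}.

\begin{theorem}\label{thm:kls}
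Let $R\subseteq G/B$ be a Richardson variety, with image $Z\subseteq Y$.
\begin{enumerate}
\item The map $R\to Z$ has connected fibers.
\item $Z$ is also the image of a Richardson variety $X_w\cap X^u$ for which the cell $Bw$ maps isomorphically to its image in $Y$.
\end{enumerate}
\end{theorem}

A Richardson variety of $I$ pulls back to a Richardson variety of $G/B$. So its image under $\pi$ is a projected Richardson variety, and its fibers over that image are connected.

\section{Triple Intersections with Rational Points}\label{sec:triple}

\subsection{Equations for projected Richardson varieties}
We first describe a class of subvarieties of $Y$ which is large enough to contain the limits that we shall take. An \textit{index} is an integer $|j|$ with $1\le j\le N$. The indices are $1,\dots,n$, together with $n+1$ in case (3). In that case $q_{n+1}=x_{n+1}^2$.

\begin{definition}
Let $J\subseteq\{1,\dots,N\}$. An index $i$ is \textbf{free} if $i,i'\notin J$. An index $i\le n$ is \textbf{empty} if $i,i'\in J$. Let $C_1,\dots,C_r$ be disjoint sets of free indices, each with at least two elements. A \textbf{block variety} with \textbf{blocks} $C_1,\dots,C_r$ is a subvariety $Z\subseteq Y$ which is defined in $\PP(V)$ by equations
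\[ x_j=0\quad(j\in J),\qquad \sum_{i\in C_l}c_iq_i=0\quad(1\le l\le r), \]
with all $c_i\in\kk^\times$. We write $r(Z)$ for the number of blocks, $d(Z)$ for the number of empty indices, and $\rho(Z)$ for the sum of the ranks of the $r$ quadrics.
\end{definition}

The equations involve disjoint sets of variables, and each quadric has rank at least $3$. They therefore define a geometrically integral complete intersection of degree $2^r$. We write $V_J$ for the subspace defined by the linear equations.

\begin{remark}\label{rem:orthogonal}
In cases (2) and (3), the inclusion $Z\subseteq Y$ says that the restriction of $\langle x,x\rangle$ to $V_J$ is a linear combination of the $r$ quadrics. So every free index lies in a block, and within a block the coefficients $c_i$ with $i\le n$ are equal. If $r(Z)\le1$, then $Z=Y\cap\PP(V_J)$.
\end{remark}

For Richardson varieties coming from an isotropic Grassmannian, the equations in the next proposition were found in \cite{BKT09,Rav15}. We need them for all projected Richardson varieties, so we give a proof.

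\begin{prop}\label{prop:equations}
Every projected Richardson variety in $Y$ is a block variety whose blocks are intervals of consecutive indices. In case (3), either $n+1\in J$, or $n$ and $n+1$ lie in the same block.
\end{prop}
\begin{proof}
Let $v=(x_1,\dots,x_N)$ be a non-zero isotropic vector. For $0\le a\le N$, put $v_{\le a}=\sum_{j\le a}x_je_j$ and
\[ \varphi_a(v)=\langle v_{\le a},v\rangle=\sum_{j\le a}\eps_jq_j. \]
Since $\varphi_N(v)=0$, we have $\varphi_{N-a}(v)=\pm\varphi_a(v)$. Define the \textit{type} of $v$ to be the pair of sets
\[ A(v)=\{a\mid\varphi_a(v)=0\},\qquad J(v)=\{j\mid x_j=0\text{ and }j-1,j\in A(v)\}. \]
We have $v\in E_a$ exactly when every $j>a$ lies in $J(v)$. So the type determines the $B$-orbit of $[v]$ in $Y$.

The subspaces $H_a(v)=(E_a\cap v^\perp)+\operatorname{span}(v)$ form, after repetitions are removed, a complete isotropic flag beginning with $[v]$. We claim that the type of $v$ determines each $\dim(H_a(v)\cap E_b^-)$, and hence the $B^-$-orbit of this flag. The intersection is the image under $(y,c)\mapsto y+cv$ of
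\[ W_{a,b}=\{(y,c)\mid y\in E_a,\ \langle y,v\rangle=0,\ y+cv\in E_b^-\}. \]
The kernel has dimension $1$ if $v\in E_a$, and $0$ otherwise. It remains to find $\dim W_{a,b}$.

If $a\le b$, then $y=-cv_{\le a}$. The dimension is $1$ if $\varphi_a(v)=0$ and $x_j=0$ for $a<j\le b$, and it is $0$ otherwise. The first alternative says that $a\in A(v)$ and that these $j$ lie in $J(v)$.

If $a>b$, then $y=z-cv_{\le b}$, where $z$ lies in the span of $e_{b+1},\dots,e_a$ and $\langle z,v\rangle=c\,\varphi_b(v)$. The dimension is $a-b+1$ if $\varphi_b(v)=0$ and $x_{j'}=0$ for $b<j\le a$, and it is $a-b$ otherwise. The first alternative says that $b\in A(v)$ and that these $j'$ lie in $J(v)$. This proves the claim.

Now let $Z$ be the image of $X_w\cap X^u$, as in Theorem \ref{thm:kls}(2). The assignment $[v]\mapsto H_\bullet(v)$ is a $B$-equivariant section of $G/B\to Y$ over each cell. Over the image of $Bw$ it is thus inverse to the projection from $Bw$. By the claim, the image of $Bw\cap B^-u$ is a union of sets of constant type. This image is dense in $Z$. The points of type $(A,J_0)$ form an open subset of
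\[ \{\,[v]\in Y\mid \varphi_a(v)=0\text{ for }a\in A,\ x_j=0\text{ for }j\in J_0\,\}. \]
It follows that $Z$ is an irreducible component of one of these loci.

Let $0=a_0<\dots<a_s$ be the elements of $A$ which are at most $n$. The equations $\varphi_a=0$ say that the sum of the $q_i$ over each interval $a_{l-1}<i\le a_l$ vanishes. In cases (2) and (3), the equation of $Y$ gives one more quadric on the interval of indices $i>a_s$, if there are any. For $j\in J_0$, the index $|j|$ forms one of these intervals by itself. An interval with a single element $i$ gives the equation $x_ix_{i'}=0$, so one of the two factors vanishes on $Z$. The remaining intervals are the blocks of $Z$. In case (3), the last interval either is $\{n+1\}$ or contains both $n$ and $n+1$.
\end{proof}

\subsection{Degeneration by root subgroups}\label{sec:shifts}
Let $j,k$ be such that $j,j',k,k'$ are distinct, and put $\eta=-\eps_j\eps_k$. The \textbf{shift} $\sigma_{jk}(t)$ is the substitution
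\[ x_j\mapsto x_j+tx_k,\qquad x_{k'}\mapsto x_{k'}+\eta tx_{j'}, \]
which fixes the other coordinates. It preserves the form and is a root subgroup of $G$. We have $\sigma_{jk}(t)=\sigma_{k'j'}(\eta t)$. With $\mu=x_kx_{j'}$, the shift sends
\begin{equation}\label{eq:shift}
q_j\mapsto q_j+t\mu,\qquad q_k\mapsto q_k+\eta t\mu,
\end{equation}
and fixes $q_i$ for the other indices $i$. We say that $\sigma_{jk}$ is \textbf{forbidden} for a block variety $Z$ if we are in case (3), one of $|j|,|k|$ is empty, and the other forms a block of size two with $n+1$.

\begin{lemma}\label{lem:shift}
Let $Z$ be a block variety for which $\sigma_{jk}$ is not forbidden. Then the flat limit of $\sigma_{jk}(t)^{-1}Z$ at $t=\infty$ is reduced. Each of its components $Z'$ is a block variety with
\[ r(Z')\le r(Z),\qquad d(Z')\le d(Z),\qquad \rho(Z')\le\rho(Z). \]
The last inequality is strict in each of the following situations:
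\begin{enumerate}
\item[(a)] $|j|$ and $|k|$ lie in the same block, and $c_{|j|}+\eta c_{|k|}\ne0$;
\item[(b)] $|j|$ and $|k|$ lie in different blocks;
\item[(c)] one of $|j|,|k|$ lies in a block, and the other is empty.
\end{enumerate}
In cases (2) and (3), two indices other than $|j|,|k|$ which share a block of $Z$ also share a block of $Z'$.
\end{lemma}
\begin{proof}
In each situation we find equations for $\sigma_{jk}(t)^{-1}Z$ whose limits define a complete intersection with the same degrees. That complete intersection contains the flat limit and has the same Hilbert polynomial, so the two are equal.

\smallskip
\noindent\textit{Both $|j|$ and $|k|$ are free.}
The linear equations are unchanged. By \eqref{eq:shift}, each quadric $Q$ becomes $Q+t\gamma_Q\mu$ for a constant $\gamma_Q$. At most two of the $\gamma_Q$ are non-zero. If none is, then $Z$ is fixed.

Suppose that exactly one $\gamma_Q$ is non-zero. Then $|j|$ and $|k|$ occur in no other quadric, and in the limit $Q$ is replaced by $\mu$. There are two reduced components, obtained by deleting the block of $Q$ and adding $k$ or $j'$ to $J$. This covers (a). By Remark \ref{rem:orthogonal} it does not happen in cases (2) and (3), where $\eta=-1$.

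Suppose that $\gamma_Q$ and $\gamma_{Q'}$ are both non-zero. This is situation (b), with blocks $C$ and $C'$, say. In the limit $Q$ and $Q'$ are replaced by $\mu$ and $\gamma_{Q'}Q-\gamma_QQ'$. One component is obtained by adding $k$ to $J$ and replacing $C,C'$ with the block $(C\cup C')\setminus\{|k|\}$. The other is obtained in the same way from $j'$. Each has half the degree of $Z$, so the limit is generically reduced. Being a complete intersection, it is reduced.

\smallskip
\noindent\textit{Exactly one of $|j|,|k|$ is free.}
Replacing $(j,k)$ by $(k',j')$ if necessary, we may assume that $|k|$ is free. If $j\notin J$, then $j'\in J$. In that event $\mu$ lies in the ideal of $Z$, and $Z$ is fixed.

Suppose that $j\in J$. The equation $x_j$ becomes $x_j+tx_k$, with limit $x_k$. Modulo $x_j+tx_k$ we have
\[ q_k+\eta t\mu\equiv-\eta q_j-t^{-1}x_jx_{k'}. \]
So in the limit $q_k$ is replaced by $-\eta q_j$, if it occurs in a quadric. If $j'\notin J$, we obtain a block variety with the same values of $r$, $d$ and $\rho$. If $j'\in J$, then $q_j$ vanishes, so $|k|$ is removed from its block if it has one. This covers (c). Should a single index $i$ remain in that block, its equation is $x_ix_{i'}=0$. We have $i\ne i'$ because the shift is not forbidden, so the limit has two reduced components.

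\smallskip
\noindent\textit{Neither $|j|$ nor $|k|$ is free.}
The quadrics are unchanged. In $J$, the element $j$ is replaced by $k$ if $j\in J$ and $k\notin J$. Likewise $k'$ is replaced by $j'$ if $k'\in J$ and $j'\notin J$. The new set still meets both $\{j,j'\}$ and $\{k,k'\}$, and its size is the same. So $r$, $d$ and $\rho$ are unchanged.

\smallskip
All of the assertions can be read off from these descriptions.
\end{proof}

In case (3) we also use the short root subgroups. For $k\le n$, the \textbf{short shift} $\sigma_k(t)$ is the substitution
\[ x_{n+1}\mapsto x_{n+1}+tx_k,\qquad x_{k'}\mapsto x_{k'}-tx_{n+1}-\tfrac12t^2x_k. \]

\begin{lemma}\label{lem:short}
In case (3), let $Z$ be a block variety with $r(Z)\le1$. Then the flat limit of $\sigma_k(t)^{-1}Z$ at $t=\infty$ is reduced. Each of its components $Z'$ is a block variety with $r(Z')\le1$ and $\rho(Z')\le\rho(Z)$. If $r(Z)=1$, the last inequality is strict when $k$ is free and $n+1\in J$, and also when $k$ is empty and $n+1\notin J$.
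\end{lemma}
\begin{proof}
Suppose that $J$ contains $h$ of the elements $k,\,n+1,\,k'$. A direct computation shows that the limit of $\sigma_k(t)^{-1}V_J$ is $V_{J'}$, where $J'$ is obtained by replacing these with the first $h$ elements of that list. This settles the case $r(Z)=0$.

If $r(Z)=1$, then $Z=Y\cap\PP(V_J)$, and $\rho(Z)\ge3$ is the rank of the form on $V_J$. The rank on $V_{J'}$ is $\rho(Z)-1$ if $J\cap\{k,n+1,k'\}$ is $\{n+1\}$ or $\{k,k'\}$. Otherwise it is $\rho(Z)$. In either event it is at least $2$, so the flat limit is the reduced quadric $Y\cap\PP(V_{J'})$. If the rank is $2$, the equation of this quadric is $x_ix_{i'}=0$ for some $i\le n$, and its components are coordinate subspaces.
\end{proof}

\subsection{One translate for all Richardson varieties}
We now apply the shifts to many varieties at the same time.

\begin{prop}\label{prop:simultaneous}
Let $\Omega$ be a Schubert variety of $Y$. Some $g\in G(\kk)$ is good for every projected Richardson variety of dimension $e=\codim\Omega$.
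\end{prop}
\begin{proof}
Let $\cZ$ be the list of these varieties. They are block varieties by Proposition \ref{prop:equations}. A \textit{move} consists of choosing one shift or short shift to which Lemma \ref{lem:shift} or Lemma \ref{lem:short} applies for every member of the list, and replacing each member by the components of its limit. We keep repetitions. By Lemma \ref{lem:specialize}, it suffices to reach, after finitely many moves, a list whose members all satisfy $[Z][\Omega]\le1$.

This inequality holds if $Z$ is linear. It also holds if $\Omega$ is linear and $Z=Y\cap\PP(V_J)$. Indeed, in both situations $Z\cap g\Omega$ is a linear space for every $g$.

Flat limits preserve degree. So no move increases the non-negative integer
\[ \sum_{Z\in\cZ}\deg(Z)\rho(Z), \]
and a move which lowers $\rho$ for some member decreases it. Each procedure below uses only moves of this last kind, and therefore stops.

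\smallskip
\noindent\textit{Case (1).}
No shift is forbidden. Suppose that some member has a block, and choose two indices $i,l$ in it. We have $\eta=-1$ for $\sigma_{il}$ and $\eta=1$ for $\sigma_{il'}$, so one of these shifts is as in Lemma \ref{lem:shift}(a). We apply it, and repeat until every member is linear.

\smallskip
\noindent\textit{Case (2).}
Again no shift is forbidden. We make moves as long as (b) or (c) of Lemma \ref{lem:shift} applies to some member. At the end, each member $Z$ is linear, or else has one block $C$ and no empty index. In the latter event $Z=Y\cap\PP(V_J)$ with $\dim V_J=n+\#C$. Then $e=n+\#C-2\ge n$, so $\dim\Omega\le n-2$ and $\Omega$ is linear.

\smallskip
\noindent\textit{Case (3).}
For a block variety $Z$, let $f$ be the number of free indices which are at most $n$. Let $\delta=1$ if $n+1$ is free, and $\delta=0$ otherwise. Counting equations gives
\begin{equation}\label{eq:dim}
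e=n+f+\delta-d(Z)-r(Z)-1.
\end{equation}

We first use only shifts $\sigma_{jk}$ with $|j|,|k|<n$. At the start, each member has $n+1\in J$, or has $n$ and $n+1$ in the same block. For such a member none of these shifts is forbidden, and by Lemma \ref{lem:shift} its limit components have the same property. We make these moves as long as (b) or (c) applies to some member.

At the end, each member $Z$ has at most one block containing an index less than $n$. If it has such a block, then no index less than $n$ is empty. The only other possible block is $\{n,n+1\}$. Hence either $r(Z)\le1$, or else $r(Z)=2$, $d(Z)=0$, $f\ge3$ and $\delta=1$. In the latter event $e\ge n+1$ by \eqref{eq:dim}. The rest of the argument depends on $e$.

Suppose that $e\ge n$, so that $\Omega$ is linear. Every member satisfies $r(Z)\le1$ or $d(Z)=0$. No shift is forbidden for such a member. Indeed, a forbidden shift would force $d(Z)\ge1$ and $r(Z)=f=\delta=1$, and then \eqref{eq:dim} would give $e<n$. Since $r$ and $d$ do not increase, this remains true after any further shift. We may therefore use (b), now with arbitrary indices at most $n$, until every member has $r(Z)\le1$. Every member is then of the form $Y\cap\PP(V_J)$.

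Suppose that $e<n$. Then every member has $r(Z)\le1$, and we use short shifts. Let $Z$ be a member with $r(Z)=1$, so that $f\ge1$. If $\delta=0$, choose a free index $k$. If $\delta=1$, then \eqref{eq:dim} gives $d(Z)\ge f$, and we choose an empty index $k$. By Lemma \ref{lem:short}, the move $\sigma_k$ lowers $\rho$ for $Z$. We repeat until every member is linear.
\end{proof}

\begin{corollary}\label{cor:pieri}
Let $S\subseteq X(M)$ be a special Schubert variety of level $m=\min M$. Some $g\in G(\kk)$ is good for every Richardson variety $R\subseteq X(M)$ with $\dim R=\codim S$.
\end{corollary}
\begin{proof}
Choose $\Omega$ as in Lemma \ref{lem:birational}, and a general $g$ as in Proposition \ref{prop:simultaneous}. Let $\widetilde R=p^{-1}R$. This is a Richardson variety of $I$, of dimension $\codim S+m-1=\codim\Omega$. The projection formula gives
\[ [R][S]=[\widetilde R][\pi^{-1}\Omega]=\pi_*[\widetilde R]\,[\Omega]. \]
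If $Z=\pi(\widetilde R)$ has smaller dimension than $\widetilde R$, this number is zero and there is nothing to prove. Otherwise $\widetilde R\to Z$ is birational, by Theorem \ref{thm:kls}(1). The points of $Z\cap g\Omega$ are rational, and lie in an open set over which this map is an isomorphism. So all points of $\widetilde R\cap\pi^{-1}(g\Omega)$ are rational. Their images under $p$ are all of the points of $R\cap gS$.
\end{proof}

\section{Reality of Special Schubert Problems}\label{sec:main}

\subsection{Adding one condition}
Call a list $S_1,\dots,S_s$ of Schubert varieties of $X$ \textbf{split} if one tuple in $G(\kk)^s$ is good for every Schubert variety $X_v$ of complementary dimension. A list with one member is split, since the intersection numbers involved are $0$ or $1$.

\begin{lemma}\label{lem:pullback}
Let $M'\subseteq M$. The preimages in $X(M)$ of the members of a split list on $X(M')$ form a split list.
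\end{lemma}
\begin{proof}
Take a general tuple which splits the list on $X(M')$, and let $X_v\subseteq X(M)$ have complementary dimension. Its image in $X(M')$ is a Schubert variety. If the image has smaller dimension, the intersection on $X_v$ is empty. Otherwise $Bv$ maps isomorphically to the open cell of the image. The two intersections lie in these cells and are identified, so all of their points are rational.
\end{proof}

\begin{lemma}\label{lem:induction}
Let $S_1,\dots,S_s$ be a split list on $X=G/P$, and let $S$ be a Schubert variety. Suppose that some $g\in G(\kk)$ is good, with respect to $S$, for every Richardson variety of dimension $\codim S$. Then $S_1,\dots,S_s,S$ is split.
\end{lemma}
\begin{proof}
Let $(g_1,\dots,g_s)$ split the list. We take this tuple and $g$ to be general. Put $c=\sum\codim S_i$, and fix $X_v$ of dimension $c+\codim S$. By duality,
\begin{equation}\label{eq:count}
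[X_v][S][S_1]\cdots[S_s]=\sum_u\bigl([X_v\cap X^u][S]\bigr)\bigl([X_u][S_1]\cdots[S_s]\bigr),
\end{equation}
where $u$ runs over the $T$-fixed points of $X_v$ with $\dim X_u=c$. We construct rational points for each term.

Fix such a $u$, and let $R_u=X_v\cap B^-u$. There is a unipotent subgroup $U_u\subseteq B$, normalized by $T$ and acting simply transitively on $Bu$, such that the action map $U_u\times B^-u\to X$ is an open embedding (cf.\ \cite[Lemma A.4]{KL79}). Since $X_v$ is $B$-stable, it restricts to an open embedding $U_u\times R_u\to X_v$.

Let $\tau$ be a regular antidominant cocharacter of $T$. As $t\to0$, we have $\tau(t)^{-1}a\tau(t)\to1$ for $a\in U_u$, and $\tau(t)z\to u$ for $z\in B^-u$. So the maps
\[ \Phi_t\colon U_u\times R_u\to X\times X^s,\qquad
\Phi_t(a,z)=\bigl(\tau(t)^{-1}a\tau(t)z;\ a\tau(t)z,\dots,a\tau(t)z\bigr) \]
extend to a family over $\mathbb{A}^1$, with
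\[ \Phi_0(a,z)=(z;\ au,\dots,au). \]
The preimage of $gS\times\prod g_iS_i$ under $\Phi_0$ consists of the pairs $(a,z)$ with $z\in R_u\cap gS$ and $au\in\bigcap g_iS_i$. By our choice of $g$ and the $g_i$, these pairs are rational smooth points at which $\Phi_0$ is transversal to $gS\times\prod g_iS_i$. Their number is the term of \eqref{eq:count} indexed by $u$.

For small non-zero $t\in\kk$, the pairs deform to distinct rational points $(a_t,z_t)$ with the same properties for $\Phi_t$. The map $(a,z)\mapsto a\tau(t)z$ is an open embedding into $X_v$. So the points $a_t\tau(t)z_t$ are distinct rational points at which
\[ X_v,\quad \tau(t)gS,\quad g_1S_1,\ \dots,\ g_sS_s \]
are smooth and meet transversally. As $t\to0$ they tend to points of the cell $Bu$. Hence points obtained from different $u$ are distinct when $t$ is small.

By \eqref{eq:count}, the tuple $(g_1,\dots,g_s,\tau(t)g)$ is good for $X_v$. One small $t$ serves for all $v$.
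\end{proof}

\subsection{Statement and proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $G$ be as in Table \ref{tab:cases}, and let $S_1,\dots,S_s$ be a Schubert problem on $X(M)$ with $s\ge2$. Suppose that for some $m\in M$:
\begin{enumerate}
\item $S_1$ is pulled back from $X(M\cap\{m,\dots,n\})$;
\item $S_2,\dots,S_{s-1}$ are special, of levels at most $m$.
\end{enumerate}
No condition is placed on $S_s$. Then there are $g_1,\dots,g_s\in G(\kk)$ such that $g_1S_1,\dots,g_sS_s$ meet transversally, and every point of their intersection is $\kk$-rational.

In particular, a Schubert problem on an isotropic Grassmannian is fully real if all but two of its conditions are special. A Schubert problem on any $X(M)$ is fully real if all but one of its conditions are special.
\end{theorem}
\begin{proof}
Put $m_1=m$, and order $S_2,\dots,S_{s-1}$ so that their levels satisfy $m_1\ge m_2\ge\dots\ge m_{s-1}$. Let $M_i=M\cap\{m_i,\dots,n\}$. Then $S_1,\dots,S_i$ are all pulled back from $X(M_i)$. We show by induction on $i$ that they form a split list there.

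This is clear for $i=1$. If it holds for $i-1$, then $S_1,\dots,S_{i-1}$ is split on $X(M_i)$ by Lemma \ref{lem:pullback}. On this variety $S_i$ is special of level $\min M_i$. So Corollary \ref{cor:pieri} and Lemma \ref{lem:induction} give the assertion for $i$.

By Lemma \ref{lem:pullback} again, $S_1,\dots,S_{s-1}$ is split on $X(M)$. Since $S_s$ is a Schubert variety of complementary dimension, we may take $g_s=1$ and a general tuple $(g_1,\dots,g_{s-1})$ which is good for $S_s$.

For the last two assertions take $\kk=\R$ and $m=\max M$. On a Grassmannian, condition (1) is vacuous. On a general $X(M)$, we adjoin the trivial condition $S_1=X(M)$.
\end{proof}

\subsection{Explicit flags in type $C$, and an example}
The element $g$ of Proposition \ref{prop:simultaneous} was obtained from a sequence of limits. In case (1) with $\kk=\R$, it can also be written down.

Choose real numbers $0<b_1<\dots<b_n$. For $i\le n$, put $z_i=(-1)^ib_i$ and $z_{i'}=-z_i$. Let $\Pi(t)=\prod_i(t^2-b_i^2)$. Because the signs of the $z_i$ alternate, the numbers $\Pi'(z_1),\dots,\Pi'(z_n)$ all have the same sign. Identify $V$ with the space of polynomials $f$ of degree less than $2n$ by setting
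\[ x_i=f(z_i)/\Pi'(z_i),\qquad x_{i'}=f(-z_i)\qquad(1\le i\le n). \]
The symplectic form becomes $\langle f_1,f_2\rangle=\sum_j f_1(z_j)f_2(-z_j)/\Pi'(z_j)$, where $j$ runs from $1$ to $2n$. It vanishes if $\deg f_1+\deg f_2\le2n-2$, by the residue theorem. So the spaces $L_a$ of polynomials of degree less than $a$ form a real isotropic flag.

\begin{prop}\label{prop:explicit}
In case (1), a projected Richardson variety $Z$ of codimension $a-1$ meets $\PP(L_a)$ transversally in $\deg Z$ real points.
\end{prop}
\begin{proof}
Let $Z$ have $r$ blocks, so that $\#J+r=a-1$. For $f\in L_a$, the linear equations of $Z$ say that $f(t)=h(t)\prod_{j\in J}(t-z_j)$ with $\deg h\le r$. Write $h(t)h(-t)=H(t^2)$. By the proof of Proposition \ref{prop:equations}, each block $C$ is an interval, with equation $\sum_{i\in C}q_i=0$. This equation reads
\[ \sum_{i\in C}w_iH(b_i^2)=0,\qquad w_i=\frac{\prod_{j\in J}(z_j^2-b_i^2)}{\Pi'(z_i)}. \]
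The $w_i$ with $i\in C$ are non-zero and have the same sign.

These are $r$ real linear equations on polynomials $H$ of degree at most $r$. Let $H$ be a non-zero real solution. On each block, $H$ either takes both signs or vanishes at all of the $b_i^2$, of which there are at least two. Counting roots, we find that $H$ has degree exactly $r$, with one simple root $\lambda_l>0$ in the interval spanned by the $b_i^2$ of each block. Since there is no solution of smaller degree, $H$ is unique up to a scalar, also over the complex numbers. Hence $h$ is proportional to one of the $2^r$ real polynomials $\prod_l(t\pm\sqrt{\lambda_l})$, and each of these gives a point of the intersection. Transversality follows from B\'ezout's theorem.
\end{proof}

As an example, take the Lagrangian Grassmannian with $n=4$. Write $\xi_\lambda$ for the Schubert class indexed by a strict partition $\lambda$. The class of Lagrangians meeting an isotropic $3$-plane is $\xi_2$. The Pieri rule \cite{HB86} gives
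\[ \xi_2^2=2\xi_4+2\xi_{31},\qquad \xi_2\xi_4=\xi_{42},\qquad \xi_2\xi_{31}=4\xi_{42}+\xi_{321}, \]
and so $\xi_2^5=24$. By Theorem \ref{thm:main}, there are five real isotropic $3$-planes in $\R^8$ for which all $24$ Lagrangians meeting them are real. Every chain in this computation has even multiplicity.

The coefficient $4$ is the degree of the block variety
\[ x_1x_8+x_2x_7=0,\qquad x_3x_6+x_4x_5=0. \]
The shifts $\sigma_{17}$ and $\sigma_{35}$ replace these equations by $x_7x_8=0$ and $x_5x_6=0$, which define four coordinate subspaces. Alternatively, take $b_i=i$ in Proposition \ref{prop:explicit}. The equations become $H(1)+H(4)=0$ and $6H(9)+H(16)=0$. Their solution is $H(y)=y^2-13y+24$, with the positive roots $(13\pm\sqrt{73})/2$.

\subsection{Finite fields}
Vakil \cite{Vak06} showed that on ordinary Grassmannians, a positive proportion of the instances of a Schubert problem over a large finite field have only rational solutions. Theorem \ref{thm:main} gives the analogous statement here.

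\begin{corollary}
Consider a Schubert problem as in Theorem \ref{thm:main}, with $D$ solutions and geometric monodromy group $\Gamma$. Its Galois group over $\Q$ is also $\Gamma$. For $\F_q$ of sufficiently large characteristic, the proportion of tuples in $G(\F_q)^s$ for which the solutions are $D$ distinct $\F_q$-points is $1/|\Gamma|+O(q^{-1/2})$.
\end{corollary}
\begin{proof}
Over a dense open subset $U$ of $G^s$, defined over $\Q$, the solutions form a finite \'etale cover of degree $D$. Let $\widetilde U\to U$ be the cover which parametrizes orderings of the solutions. Theorem \ref{thm:main} with $\kk=\Q((t))$ gives a $\kk$-point on some connected component $\widetilde U_0$. Since $\Q$ is algebraically closed in $\kk$, this component is geometrically connected. So $\widetilde U_0\to U$ is a Galois cover with group $\Gamma$, both over $\Q$ and over $\overline{\Q}$.

The same holds after reduction modulo a large prime. A point of $U(\F_q)$ has only rational solutions exactly when it lifts to $\widetilde U_0(\F_q)$, and it then has $|\Gamma|$ lifts. The Lang--Weil estimate \cite{LW54} completes the proof.
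\end{proof}

\subsection{Cases not reached by this method}\label{sec:limits}
For maximal orthogonal Grassmannians over $\R$, Theorem \ref{thm:main} is contained in Purbhoo's theorem \cite{Pur10}, which allows arbitrary conditions. On the other isotropic Grassmannians, our argument does not cover problems with three or more non-special conditions. In particular, we have not decided whether every Schubert problem on the Lagrangian Grassmannian is fully real.

Lemma \ref{lem:induction} applies to any Schubert variety $S$, so what is missing is Corollary \ref{cor:pieri} for non-special $S$. A proof along the same lines would require a substitute for block varieties, with isotropic subspaces of higher dimension in place of isotropic lines.

\begin{thebibliography}{MTV09}

\bibitem[BC12]{BC12}
Sara Billey and Izzet Coskun.
\newblock Singularities of generalized Richardson varieties.
\newblock {\em Comm. Algebra}, 40:1466--1495, 2012.

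\bibitem[BKT09]{BKT09}
Anders~S. Buch, Andrew Kresch, and Harry Tamvakis.
\newblock Quantum Pieri rules for isotropic Grassmannians.
\newblock {\em Invent. Math.}, 178:345--405, 2009.

\bibitem[Cos11]{Cos11}
Izzet Coskun.
\newblock Restriction varieties and geometric branching rules.
\newblock {\em Adv. Math.}, 228:2441--2502, 2011.

\bibitem[FP98]{FP98}
William Fulton and Piotr Pragacz.
\newblock {\em Schubert varieties and degeneracy loci}, volume 1689 of {\em Lecture Notes in Math.}
\newblock Springer, Berlin, 1998.

\bibitem[Ful84]{Ful84}
William Fulton.
\newblock {\em Introduction to intersection theory in algebraic geometry}, volume~54 of {\em CBMS Regional Conf. Ser. in Math.}
\newblock Amer. Math. Soc., Providence, RI, 1984.

\bibitem[HB86]{HB86}
Howard Hiller and Brian Boe.
\newblock Pieri formula for $SO_{2n+1}/U_n$ and $Sp_n/U_n$.
\newblock {\em Adv. Math.}, 62:49--67, 1986.

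\bibitem[KL79]{KL79}
David Kazhdan and George Lusztig.
\newblock Representations of Coxeter groups and Hecke algebras.
\newblock {\em Invent. Math.}, 53:165--184, 1979.

\bibitem[Kle74]{Kle74}
Steven~L. Kleiman.
\newblock The transversality of a general translate.
\newblock {\em Compositio Math.}, 28:287--297, 1974.

\bibitem[KLS14]{KLS14}
Allen Knutson, Thomas Lam, and David~E. Speyer.
\newblock Projections of Richardson varieties.
\newblock {\em J. Reine Angew. Math.}, 687:133--157, 2014.

\bibitem[Knu14]{Knu14}
Allen Knutson.
\newblock Schubert calculus and shifting of interval positroid varieties.
\newblock {\em arXiv:1408.1261}.

\bibitem[LW54]{LW54}
Serge Lang and Andr\'e Weil.
\newblock Number of points of varieties in finite fields.
\newblock {\em Amer. J. Math.}, 76:819--827, 1954.

\bibitem[MTV09]{MTV09}
Evgeny Mukhin, Vitaly Tarasov, and Alexander Varchenko.
\newblock Schubert calculus and representations of the general linear group.
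\newblock {\em J. Amer. Math. Soc.}, 22:909--940, 2009.

\bibitem[Pur10]{Pur10}
Kevin Purbhoo.
\newblock Reality and transversality for Schubert calculus in $OG(n,2n+1)$.
\newblock {\em Math. Res. Lett.}, 17:1041--1046, 2010.

\bibitem[Rav15]{Rav15}
Vijay Ravikumar.
\newblock Triple intersection formulas for isotropic Grassmannians.
\newblock {\em Algebra Number Theory}, 9:681--723, 2015.

\bibitem[Sot97]{Sot97}
Frank Sottile.
\newblock Enumerative geometry for real varieties.
\newblock In {\em Algebraic geometry (Santa Cruz, 1995)}, volume~62, Part 1, of {\em Proc. Sympos. Pure Math.}, pages 435--447. Amer. Math. Soc., Providence, RI, 1997.

\bibitem[Sot99a]{Sot99a}
Frank Sottile.
\newblock The special Schubert calculus is real.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 5:35--39, 1999.

\bibitem[Sot99b]{Sot99b}
Frank Sottile.
\newblock Pieri-type formulas for maximal isotropic Grassmannians via triple intersections.
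\newblock {\em Colloq. Math.}, 82:49--63, 1999.

\bibitem[Sot00]{Sot00}
Frank Sottile.
\newblock Some real and unreal enumerative geometry for flag manifolds.
\newblock {\em Michigan Math. J.}, 48:573--592, 2000.

\bibitem[Sot10]{Sot10}
Frank Sottile.
\newblock Frontiers of reality in Schubert calculus.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 47:31--71, 2010.

\bibitem[Vak06]{Vak06}
Ravi Vakil.
\newblock Schubert induction.
\newblock {\em Ann. of Math. (2)}, 164:489--512, 2006.

\end{thebibliography}

\end{document}
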